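\documentclass[a4paper,12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Dm}{\Delta_{\min}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The exceptional set for the Szpiro ratio]{The size of the exceptional set for the Szpiro ratio of elliptic curves with prescribed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan proved that the Szpiro ratio of elliptic curves over $\Q$ with torsion subgroup $G$ concentrates at a constant $\beta_G$, with a proportion of exceptions at most $(\log H)^{-1/2+o(1)}$ up to height $H$. We show that the proportion deviating from $\beta_G$ by at least $\epsilon$ decays like a power of $H$, and we find the exact exponent for all fifteen groups, uniformly for $0<\epsilon\leq 1/3$. We determine the order of magnitude of the lower tail throughout its range, and that of the upper tail in an explicit initial range. These results are unconditional. For the rest of the upper tail we prove lower bounds, whose exponents are sharp under a consequence of Vojta's conjecture.
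\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write an elliptic curve $E/\Q$ as $y^2=x^3+Ax+B$, with integers $A,B$ such that no prime satisfies both $p^4\mid A$ and $p^6\mid B$. Let $\Dm(E)$ be its minimal discriminant and $N(E)$ its conductor. Its naive height and Szpiro ratio are
\[H(E)=\max\{4|A|^3,27B^2\},\qquad \sigma(E)=\frac{\log|\Dm(E)|}{\log N(E)}.\]
Szpiro's conjecture states that $\limsup\sigma(E)\leq 6$. Our subject is the distribution of $\sigma(E)$ below this bound.

Let $G$ be one of the fifteen groups in Mazur's theorem~\cite{Mazur}. Let $\cF_G(H)$ be the set of isomorphism classes of $E/\Q$ with $E(\Q)_{\mathrm{tors}}\cong G$ and $H(E)\leq H$. Fouvry, Nair and Tenenbaum~\cite{FNT} showed that the typical Szpiro ratio among all curves is $1$, and Wong~\cite{Wong} treated Frey curves. Chan~\cite[Theorem~1.4]{Chan} found constants $\beta_G$ such that
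\begin{equation}\label{eq:chan}
\mathcal{E}_G(H,\epsilon):=\frac{\#\{E\in\cF_G(H):|\sigma(E)-\beta_G|\geq\epsilon\}}{\#\cF_G(H)}\ll_\epsilon\frac{(\log\log H)^2}{(\log H)^{1/2}}.
\end{equation}
They are listed in Table~\ref{ta:data}, together with the constants $\alpha_G,\sigma_G,s_G$ used below. In this notation, the count of Harron and Snowden~\cite{HS} reads
\begin{equation}\label{eq:HS}
\#\cF_G(H)\asymp H^{1/\beta_G-1/6}.
\end{equation}
Here and throughout, $H$ is sufficiently large. Our main theorem replaces~\eqref{eq:chan} by a power saving with the best possible exponent.

\begin{theorem}\label{th:main}
Let $e_G$ be the exponent of the group $G$, and put
\[\theta_G(\epsilon)=\frac{\epsilon}{\beta_G\left(\epsilon+\max\{\beta_G,\ e_G-\beta_G\}\right)}.\]
Fix $\delta>0$. Then, uniformly for $0<\epsilon\leq\frac13$,
\[H^{-\theta_G(\epsilon)}\ll\mathcal{E}_G(H,\epsilon)\ll_\delta H^{-(1-\delta)\theta_G(\epsilon)}.\]
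\end{theorem}

By monotonicity there is a power saving for every $\epsilon>0$. The uniformity also gives the exact scale of concentration: $|\sigma(E)-\beta_G|<\psi(H)/\log H$ holds for almost all $E\in\cF_G(H)$ if and only if $\psi(H)\to\infty$.

We have more precise results for the two tails. Let $\cN^+_G(H,\sigma)$ and $\cN^-_G(H,\sigma)$ count the $E\in\cF_G(H)$ with $\sigma(E)\geq\sigma$ and with $\sigma(E)\leq\sigma$ respectively. Note from Table~\ref{ta:data} that $\sigma_G\geq\beta_G+\frac13$.

\begin{theorem}\label{th:upper}
Fix $\delta>0$. Uniformly for $\beta_G\leq\sigma\leq\sigma_G-\delta$,
\[\frac{\cN^+_G(H,\sigma)}{\#\cF_G(H)}\asymp_\delta P_G\big(H^{1/\beta_G-1/\sigma}\big).\]
Here $P_G$ is defined by local densities in~\eqref{eq:defP}, and as $Q\to\infty$,
\begin{equation}\label{eq:Pasymp}
P_G(Q)=\frac1Q\exp\left((1+o(1))\sqrt{\frac{8s_G\log Q}{\log\log Q}}\right).
\end{equation}
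\end{theorem}

Thus $\cN^+_G(H,\sigma)=H^{1/\sigma-1/6+o(1)}$ in this range, and the group affects only the secondary factor. That factor has the shape of de Bruijn's estimate~\cite{dB} for $\sum_{m\leq Q}1/\rad(m)$, where $\rad(m)=\prod_{p\mid m}p$.

\begin{theorem}\label{th:lower}
Every $E/\Q$ with torsion subgroup $G$ satisfies $|\Dm(E)|\gg N(E)^{\alpha_G}$. For fixed $\delta>0$, uniformly for $\alpha_G+\delta\leq\sigma\leq\beta_G$,
\[\frac{\cN^-_G(H,\sigma)}{\#\cF_G(H)}\asymp_\delta H^{-\frac{\beta_G-\sigma}{\beta_G(e_G-\sigma)}}.\]
\end{theorem}

So $\alpha_G$ is the least limit point of $\sigma(E)$ in the family. Barrios~\cite{Barrios} proved lower bounds of this kind for the modified Szpiro ratio. In Theorem~\ref{th:main} the upper tail determines the exponent, except for $G=C_{10}$ and $G=C_{12}$.

It remains to consider the upper tail beyond $\sigma_G$. Let $\sigma_G^*=5,\frac92,4$ for $G=C_1,C_2,C_3$ respectively, and $\sigma_G^*=3$ otherwise. Put
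\[\gamma_G(\sigma)=\begin{cases}\frac1{2\sigma}&\text{if }3<\sigma<\sigma_G^*,\\ \frac1\sigma-\frac16&\text{otherwise.}\end{cases}\]
Our only conditional statement uses the hypothesis
\begin{equation}\label{eq:HM}\tag{HM}
\sum_{E/\Q,\ j(E)\neq0,1728}\frac{H(E)^{1/6}}{N(E)^{\lambda}}<\infty\quad\text{for every }\lambda>1.
\end{equation}
Jeong, Oh and Park deduced~\eqref{eq:HM} from the truncated Vojta conjecture; see \cite[Section~1.4]{BS}. Proofs of that conjecture and of $abc$ have recently been claimed by OpenAI and are still being examined; see \cite[Section~1.6]{BS}. We do not rely on these claims.

\begin{theorem}\label{th:whole}
Fix $\sigma$ with $\beta_G\leq\sigma<6$.
\begin{enumerate}
\item Unconditionally, $\cN^+_G(H,\sigma)\gg_\sigma H^{\gamma_G(\sigma)}$.
\item Under~\eqref{eq:HM}, $\cN^+_G(H,\sigma)=H^{\gamma_G(\sigma)+o(1)}$, except possibly at the jump $\sigma=\sigma_G^*$ for $G=C_1,C_2,C_3$.
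\item Suppose that the formula in \textup{(2)} holds for $G=C_2\times C_2$ and a single $\sigma>3$. Then $z<\rad(xyz)^3$ for all but finitely many coprime positive solutions of $x+y=z$.
\end{enumerate}
\end{theorem}

We do not prove the upper bound in (2) unconditionally for $\sigma>\sigma_G$. Since $\sigma_{C_2\times C_2}=3$, part (3) shows that any extension of our range for that group would prove a weak form of $abc$. Part (1) shows that the exponent $\frac1\sigma-\frac16$ is false just beyond $\sigma=3$ for $G=C_1,C_2,C_3$.

Let us describe the method. In each family $|\Dm|\asymp|D(a,b)|$ and $N\asymp|R(a,b)|/q$, where $R$ is the product of the distinct factors of the polynomial $D$, and the integer $q$ measures the repeated prime factors of $R(a,b)$. The upper tail comes from large $q$. The lower tail comes from parameters close to a real cusp of large width.

To count pairs with large $q$, we use congruences when $\rad(q)$ is small and conics when it is large. This is the strategy of Kane~\cite{Kane} for $abc$ triples, who credits the use of conics to Elkies. For $C_2\times C_2$, our upper bound up to a factor $H^{o(1)}$ is essentially his theorem. Lattices are used for binary forms as in Greaves~\cite{Greaves}, and cubic fields are used for $G=C_1$ as in Shankar, Shankar and Wang~\cite{SSW}. Tail estimates for $|\Dm|/N$ occur in~\cite{SSW}, in work of Xiao~\cite{Xiao} on curves with a $2$-torsion point, and in work of Barquero-Sanchez~\cite{BS}. The last paper counts curves with prescribed torsion by discriminant and conductor, with small power savings, and also uses weighted parametrisations.

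\section{Parametrising the families}
We fix $G$ and write $\alpha,\beta,e,s,P$ for $\alpha_G,\beta_G,e_G,s_G,P_G$. Implied constants may depend on $G$ and on fixed small parameters $\delta$. We fix a sufficiently large constant $p_0$.

\subsection{The models}
We call the following five groups \emph{small}, and use their classical models $E_{a,b}$. The discriminant is a constant multiple of $D$.
\[\begin{array}{lll}
C_1:&y^2=x^3+ax+b,&D=4a^3+27b^2,\\
C_2:&y^2=x(x^2+ax+b),&D=b^2(a^2-4b),\\
C_3:&y^2+axy+by=x^3,&D=b^3(a^3-27b),\\
C_4:&y^2+axy+aby=x^3+bx^2,&D=a^2b^4(a^2-16b),\\
C_2\times C_2:&y^2=x(x-a)(x-b),&D=a^2b^2(a-b)^2.
\end{array}\]
For the ten \emph{large} groups, we obtain $E_{a,b}$ and $D$ by homogenising the universal one-parameter families; see \cite[Section~5.1 and Table~2]{Chan}. After a linear change of variables, $ab^e\mid D$ in these cases.

Give $a,b$ the weights $w_1,w_2$ in Table~\ref{ta:data}, and put $w=w_1+w_2$. Then $E_{a,b}$ has a short Weierstrass model whose coefficients $A,B\in\Z[a,b]$ are weighted homogeneous of degrees $4n,6n$, with no common zero except the origin. A curve over $\Q$ has a subgroup of rational points isomorphic to $G$ if and only if it is isomorphic to some $E_{a,b}$ with $a,b\in\Q$.

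Write $D=\prod F_i^{e_i}$, with distinct irreducible $F_i\in\Z[a,b]$ of weighted degrees $d_i$. Let $R=\prod F_i$ and $r=\sum d_i$. By inspection, $\max e_i=e$, and $d_i=w_2$ whenever $e_i>\beta$. With $\eta$ as in Table~\ref{ta:data}, we have $\eta\leq w_1\leq w_2$ and
\begin{equation}\label{eq:numerics}
r=w+2n,\qquad\beta=\frac{12n}{r},\qquad\alpha=\frac{12n-ew_2}{r-w_2},\qquad\sigma_G=\frac{12n}{r-\eta}.
\end{equation}

Let $\Omega_p$ be the set of $(a,b)\in\Z_p^2$ with $p^{w_1}\nmid a$ or $p^{w_2}\nmid b$. Call $(a,b)\in\Z^2$ \emph{reduced} if $R(a,b)\neq0$ and $(a,b)\in\Omega_p$ for all $p$. By weighted scaling, every curve in the family comes from a reduced pair. Put $\|a,b\|=\max\{|a|^{1/w_1},|b|^{1/w_2}\}$, and define the \emph{defect}
\[q(a,b)=\frac{|R(a,b)|}{\rad(R(a,b))\rad(\gcd(a,b))}=\prod_pp^{\kappa_p(a,b)}.\]
This is an integer, because $R$ has no constant or linear terms. The function $\kappa_p=v_p(R)-\mathbf 1_{p\mid R}-\mathbf 1_{p\mid a,\,p\mid b}$ makes sense on $\Omega_p$. The set $\{\kappa_p=k\}\subset\Omega_p$ is a union of classes modulo $p^{k+6}$.

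\begin{lemma}\label{lem:compare}
If $(a,b)$ is reduced and $E=E_{a,b}$, then
\[H(E)\asymp\|a,b\|^{12n},\qquad|\Dm(E)|\asymp|D(a,b)|,\qquad N(E)\asymp|R(a,b)|/q(a,b).\]
Each isomorphism class comes from $O(1)$ reduced pairs.
\end{lemma}
\begin{proof}
The Nullstellensatz and homogeneity give
\[\max\{|A|_v^{1/4},|B|_v^{1/6}\}\asymp_v\max\{|a|_v^{1/w_1},|b|_v^{1/w_2}\}^n\]
at every place $v$, with equality at primes $p>p_0$. For a reduced pair and $v=p$, the right side exceeds $1/p$, since $w_1=w_2=1$ when $n>1$. So at $p>p_0$ the model is minimal, and it has additive reduction exactly when $p\mid\gcd(a,b)$. At the other primes, the scaling to a minimal model and the conductor exponent are bounded. This proves the three estimates. It also shows that $E$ determines $(A,B)$ up to $O(1)$ choices, and the map $(a,b)\mapsto(A,B)$ is finite.
\end{proof}

\subsection{The real place}
Let $\cS(X,\xi)$ be the set of reduced pairs with $X/2<\|a,b\|\leq X$ and $|R(a,b)|\leq\xi X^r$. We always have $X\geq1$ and $0<\xi\ll1$.

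\begin{lemma}\label{lem:strips}
If $X/2<\|a,b\|\leq X$ and $|R(a,b)|=\xi X^r$, then for some $i$,
\[|F_i(a,b)|\asymp\xi X^{d_i}\quad\text{and}\quad|D(a,b)|\asymp\xi^{e_i}X^{12n}.\]
The set $\cS(X,\xi)$ is covered by $O(1)$ strips
\begin{equation}\label{eq:strip}
|a|\leq Y_1,\qquad|b-\phi(a)|\leq Y_2,
\end{equation}
where one of $Y_1/X^{w_1}$, $Y_2/X^{w_2}$ is $\asymp1$ and the other is $\asymp\xi$. The function $\phi$ is linear if $w_1=w_2$. Moreover $\#\cS(X,\xi)\ll\xi X^w+X^{w_1}$.
\end{lemma}
\begin{proof}
No two $F_i$ vanish together on the compact set $\frac12\leq\|a,b\|\leq1$. Hence $|F_j|\asymp X^{d_j}$ for all $j$ but one, say $i$, which gives the first claim.

If $F_i=a$, take $Y_1\asymp\xi X^{w_1}$ and $\phi=0$. Otherwise factor $F_i$ as a constant times $\prod_j(b-\lambda_j(a))$ over $\mathbb C$. By compactness again, all factors but one have size $\asymp X^{w_2}$, so we may take $\phi=\operatorname{Re}\lambda_j$ and $Y_2\asymp\xi X^{w_2}$. The last claim follows by counting $b$ for each $a$, noting that $a\neq0$ when $F_i=a$.
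\end{proof}

For lower bounds we use the boxes
\[\cB(X,Y)=\{(a,b)\in\Z^2:X^{w_1}/2<a\leq X^{w_1},\ Y<b\leq2Y\},\qquad Y\leq c_0X^{w_2}.\]
The constant $c_0>0$ is so small that $|F_i|\asymp X^{d_i}$ on these boxes for every $F_i\neq b$.

\subsection{The finite places}
\begin{lemma}\label{lem:local}
Let $p>p_0$, $(a,b)\in\Omega_p$ and $\kappa_p(a,b)=k\geq1$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $p\nmid\gcd(a,b)$ and $p^{k+1}\,\|\,F_i(a,b)$ for some $i$.
\item[(ii)] We are in one of the four cases
\begin{itemize}
\item $G=C_1$, $k\geq5$, $(a,b)=(p^2a',p^3b')$, $p\nmid a'$ and $p^{k-4}\,\|\,R(a',b')$;
\item $G=C_2$, $k\geq3$, $(a,b)=(pa',p^2b')$, $p\nmid a'$ and $p^{k-2}\,\|\,R(a',b')$;
\item $G=C_4$, $p^k\,\|\,a$ and $p\,\|\,b$;
\item $G=C_2\times C_2$, $(a,b)=(pa',pb')$, $p\nmid\gcd(a',b')$ and $p^{k-1}\,\|\,R(a',b')$.
\end{itemize}
\item[(iii)] $G\in\{C_1,C_2,C_3\}$, $k\leq8$, $p\mid\gcd(a,b)$ and $v_p(a)+v_p(b)\geq k+1$.
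\end{enumerate}
Conversely, each of \textup{(i)} and \textup{(ii)} implies $(a,b)\in\Omega_p$ and $\kappa_p=k$.
\end{lemma}
\begin{proof}
If $p\nmid\gcd(a,b)$, then $p$ divides at most one $F_i(a,b)$, which gives (i). Otherwise $G$ is small and $k=v_p(R)-2$. Put $i=v_p(a)$ and $j=v_p(b)$.

Let $G=C_1$. If $(i,j)=(2,3)$, we are in (ii), or in (iii) with $k=4$. If not, then $v=v_p(R)=\min\{3i,2j\}\leq10$. So $i+j\geq\frac56v>v-2$, and (iii) holds.

Let $G=C_2$. If $j\geq2i$, then $i=1$, and we are in (ii), or in (iii) with $k=2$. If $j<2i$, then $k=2j-2$ with $j\in\{2,3\}$ and $i\geq2$, so (iii) holds.

For $C_3$ we must have $j=k=2$, giving (iii). For $C_4$ we have $j=1$ and $k=i$. For $C_2\times C_2$ we have $\min\{i,j\}=1$. The converse follows by substitution.
\end{proof}

For $p>p_0$, put $s(p)=s$ if $G$ is small. If $G$ is large, let $s(p)$ be the number of zeros of $R$ in $\PP^1(\mathbb F_p)$; in this case $s$ is the number of factors $F_i$. Put $s(p)=0$ for $p\leq p_0$. We have $s(p)\geq2$ for $p>p_0$, and the prime ideal theorem gives
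\begin{equation}\label{eq:PIT}
\sum_{p\leq x}s(p)\sim\frac{sx}{\log x}.
\end{equation}
Give $\Omega_p$ its normalised Haar measure. Lemma~\ref{lem:local} and Hensel's lemma give
\begin{equation}\label{eq:dens}
\begin{aligned}
\PP(\kappa_p=k)&\ll p^{-k-1}&&(k\geq1),\\
\PP(\kappa_p=k)&=s(p)p^{-k-1}(1+O(1/p))&&(k\geq9,\ p>p_0).
\end{aligned}
\end{equation}
For $p\leq p_0$, the first bound holds because $R=0$ has no singular point on the compact set $\Omega_p$.

\section{The distribution of the defect}
Take the $\kappa_p$ to be independent. By~\eqref{eq:dens}, the product $\bq=\prod_pp^{\kappa_p}$ is almost surely finite. Define
\begin{equation}\label{eq:defP}
\rho(m)=\PP(\bq=m),\qquad P(Q)=\sum_{m\geq Q}\rho(m).
\end{equation}
We also need the multiplicative majorant $g\geq\rho$ given by
\[g(p^k)=\left(s(p)+C/p+C\mathbf 1_{k\leq8}\right)p^{-k-1},\]
where $C$ is a sufficiently large constant.

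Fix a large prime $\ell$. Then~\eqref{eq:dens} gives $\PP(\ell^{\kappa_\ell}\geq y)\asymp\min\{1,1/y\}$ for $y>0$. Conditioning on the other $\kappa_p$, we obtain
\begin{equation}\label{eq:regular}
P(Q/\lambda)\ll\lambda P(Q)\quad(\lambda\geq1),\qquad P(Q)\gg1/Q\quad(Q\geq1).
\end{equation}

\begin{lemma}\label{lem:rankin}
The sum $\Sigma(\tau)=\sum_mg(m)m^{1-\tau}\rad(m)^{\tau/2}$ converges for $\tau>0$, and
\[\log\Sigma(\tau)\leq\frac{s+o(1)}{\tau\log(1/\tau)}\qquad(\tau\to0).\]
\end{lemma}
\begin{proof}
Since $p^{\tau/2}/(p^\tau-1)\leq1/(\tau\log p)$, the Euler factor at $p$ is at most
\[1+\frac{s(p)+C/p}{\tau p\log p}+\frac{8C}{p^{1+\tau/2}}.\]
This gives convergence. Put $y=\tau^{-1}\log^{-3}(1/\tau)$. The primes $p\leq y$ contribute $O(y\log(1/\tau))$ to $\log\Sigma(\tau)$. By~\eqref{eq:PIT}, the others contribute at most $(s+o(1))/(\tau\log y)+O(\log(1/\tau))$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:Pasymp}]
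Let $\tau=\tau(Q)=\sqrt{2s/(\log Q\log\log Q)}$ for large $Q$, and $\tau=\frac12$ for the remaining $Q\geq1$. We must show that $QP(Q)=Q^{(2+o(1))\tau}$. Lemma~\ref{lem:rankin} gives
\begin{equation}\label{eq:rankin}
QP(Q)\leq Q\sum_{m\geq Q}g(m)\leq Q^\tau\Sigma(\tau)\leq Q^{(2+o(1))\tau}.
\end{equation}

For the lower bound put $t=\lfloor\tau\log Q\rfloor$. Let $\mathcal P$ be the set of primes in $(t\log t,\exp(\log^2t)]$, and let $\bq'$ be the $\mathcal P$-part of $\bq$. Using $\kappa_\ell$ as above,
\[QP(Q)\gg\sum_{m\leq Q}m\,\PP(\bq'=m).\]
Keep the $m$ composed of exactly $t$ primes $p_1,\dots,p_t\in\mathcal P$, each with exponent at least $9$. By~\eqref{eq:dens}, each such term is $\gg\prod s(p_i)/p_i$. Comparing with the volume of a simplex, the number of choices of exponents is at least
\[\frac{(\log Q-9t\log^2t)^t}{t!\prod\log p_i}.\]
The numbers $x_p=s(p)/(p\log p)$, for $p\in\mathcal P$, have sum $S\sim s/\log t$ and satisfy $t\max x_p=o(S)$. Their $t$-th elementary symmetric function is at least $(S-t\max x_p)^t/t!$. Since $s\log Q/\log t\sim t^2$, we conclude that
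\[QP(Q)\gg\frac{((1+o(1))t^2)^t}{t!^2}=\exp((2+o(1))t).\qedhere\]
\end{proof}

Given $X$, $Q$ and $\delta$, call an integer $m\geq Q$ \emph{typical} if $m\leq QX^\delta$ and $\rad(m)\leq X^\delta$.

\begin{lemma}\label{lem:typical}
Fix $\delta>0$. Uniformly for $1\leq Q\leq X^6$, the sum of $g(m)$ over the $m\geq Q$ that are not typical is $O(P(Q))$, and it is $o(P(Q))$ as $X\to\infty$.
\end{lemma}
\begin{proof}
Let $\tau=\tau(Q)\leq\frac12$. These $m$ satisfy $(m/Q)^{1-\tau}\rad(m)^{\tau/2}\geq X^{\delta\tau/2}$. By~\eqref{eq:rankin} and~\eqref{eq:Pasymp}, the sum is at most
\[X^{-\delta\tau/2}Q^{\tau-1}\Sigma(\tau)\ll X^{-\delta\tau/2}Q^{\delta\tau/24}P(Q)\leq X^{-\delta\tau/4}P(Q).\]
Finally, $\tau\log X\to\infty$ uniformly in $Q$.
\end{proof}

\section{Pairs with large defect}
This section proves the counting result behind Theorem~\ref{th:upper}.

\begin{theorem}\label{th:defect}
Uniformly in $\xi$ and in the set $\mathcal M$ of positive integers,
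\[\#\{(a,b)\in\cS(X,\xi):q(a,b)\in\mathcal M\}\ll\xi X^w\sum_{m\in\mathcal M}g(m)+X^{w-\eta+o(1)}.\]
\end{theorem}

\subsection{Preliminaries}
For $1\leq k\leq T$, we have
\begin{equation}\label{eq:rad}
\#\{m\leq T:\rad(m)\mid k\}\leq T^{o(1)},
\end{equation}
since the left side is at most $T^\delta\prod_{p\mid k}(1-p^{-\delta})^{-1}$ for every $\delta>0$.

\begin{lemma}[see {\cite[Section~2.3]{Kane}}]\label{lem:lattice}
A lattice $\Lambda\subset\Z^2$ has $O(1+V/\det\Lambda)$ points with coprime coordinates in any parallelogram of area $V$ centred at the origin.
\end{lemma}

\begin{lemma}[Heath-Brown {\cite[Theorem~2]{HB}}]\label{lem:HB}
Suppose that a ternary quadratic form has an integral matrix of determinant $\pm\Delta\neq0$, whose $2\times2$ minors have greatest common divisor $\Delta_0$. For $R_1,R_2,R_3\geq1$, the number of its primitive zeros with $|x_i|\leq R_i$ is
\[\ll\left(1+(R_1R_2R_3\Delta_0^2/\Delta)^{1/2}\right)d_3(\Delta),\]
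where $d_3$ is the ternary divisor function.
\end{lemma}

The next lemma extends Kane's conic argument from $xy(x+y)$ to any cubic form. The squarefree part of $k\neq0$ is the least positive $m$ with $|k|/m$ a rational square and $m\in\Z$.

\begin{lemma}\label{lem:cubic}
Let $F\in\Z[x,y]$ be a cubic form with non-zero discriminant. There are $O_F(T^{1+o(1)})$ coprime pairs with $|x|,|y|\leq T$ for which $F(x,y)$ is non-zero and has squarefree part at most $T$.
\end{lemma}
\begin{proof}
We may assume $c=F(1,0)\neq0$. Then $c^2F(x,y)$ is the norm of $\lambda=cx-\vartheta y$, where $\vartheta$ is an integral generator of a cubic \'etale algebra $L$. Let $\mathcal O$ be the maximal order, and write $(\lambda)=\mathfrak m\mathfrak z^2$ with $\mathfrak m$ squarefree. For $p$ outside a fixed finite set, the only prime above $p$ that can divide $\lambda$ is $(p,\vartheta-cx/y)$, which has degree one. So $\mathfrak m$ has norm $O(T)$, and $\mathcal O/\mathfrak m$ has a cyclic subgroup of bounded index.

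Choose $\mathfrak c$ from a fixed set of integral ideal class representatives so that $\mathfrak{zc}=(\zeta)$. Let $h$ be a fixed positive integer divisible by every $\mathfrak c^2$. Then
\[h\lambda=\mu\zeta^2,\qquad\mu\in\mathcal O,\quad(\mu)=h\mathfrak c^{-2}\mathfrak m.\]
Put $k=|N_{L/\Q}(\mu)|\ll T$. Multiplying $\mu$ by the square of a unit, we may take it from a fixed set of representatives whose conjugates have comparable size within each field factor of $L$. For each $k$ there are $T^{o(1)}$ such $\mu$.

Fix $\mu$, and use integral bases of the field factors. Every conjugate of $\lambda$ is $O(T)$, so $\zeta$ lies in a box with $R_1R_2R_3\ll T^{3/2}k^{-1/2}$, with equal sides within each factor. The sides are at least $1$ because no component of $\zeta$ vanishes. Let $\Phi:\mathcal O\to\Z$ be a fixed non-zero linear form vanishing at $1$ and $\vartheta$. Then
\[\Phi(\mu\zeta^2)=0.\]
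The pairing $\Phi(\zeta\zeta')$ is non-degenerate, as one sees in the basis $1,\vartheta,\vartheta^2$. So the matrix of our quadratic form is a fixed non-singular integral matrix times the matrix of multiplication by $\mu$. Hence $\Delta\asymp k$. The cokernel has a cyclic subgroup of bounded index, so $\Delta_0\ll1$.

The line through $\zeta$ determines $\pm(x,y)$. By Lemma~\ref{lem:HB}, the number of pairs is
\[\ll T^{o(1)}\sum_{k\ll T}\left(1+(T/k)^{3/4}\right)\ll T^{1+o(1)}.\qedhere\]
\end{proof}

\subsection{Splitting into cases}
The pairs with $a=0$ number $O(X^{w_2})=O(X^{w-\eta})$, and we discard them. If $w_1=w_2$, put $z=\rad(q)$ and $Z=X^\eta$. If $w_1<w_2$, let $z$ be the product of the primes dividing $q$ but not $a$, and put $Z=X^{w_2-\eta}$. We distinguish
\begin{enumerate}
\item[(I)] $z\leq Z$;
\item[(II)] $z>Z$.
\end{enumerate}
Only values $q=m\ll X^r$ occur.

\subsection{Case (I)}
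It suffices to treat one strip~\eqref{eq:strip}, for which $Y_1Y_2\asymp\xi X^w$.

\subsubsection*{When $w_1=w_2$}
Suppose $q=m$, and let $h=\gcd(a,b)$. Then $h=1$ if $G$ is large, and $h\mid\rad(m)$ if $G=C_2\times C_2$. In both cases
\[R(a/h,b/h)\equiv0\pmod{m\rad(m)/h^2}.\]
The primitive zeros of $R$ modulo $p^j$ lie on $O(1)$ lattices of determinant $p^j$. For $p>p_0$ there is one lattice for each zero in $\PP^1(\mathbb F_p)$. So the number of choices of $h$ and of a lattice is at most $m\rad(m)g(m)\ll X^{o(1)}$.

By Lemma~\ref{lem:lattice}, each choice gives $O(1+Y_1Y_2/(m\rad(m)))$ pairs. By~\eqref{eq:rad}, there are at most $ZX^{o(1)}$ values of $m$. The total is
\[\ll\xi X^w\sum_{m\in\mathcal M}g(m)+X^{\eta+o(1)},\]
which suffices because $2\eta\leq w$.

\subsubsection*{When $w_1<w_2$}
A \emph{cell} at $p$ is a condition that $p^i\mid a$ and that $b$ lies in one of $\nu(a)$ classes modulo $p^j$. The classes may depend on $a$.

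Let $p>p_0$. Lemma~\ref{lem:local} covers $\{\kappa_p=k\}$ by $O(1)$ cells with $i+j=k+1$, and by $s$ such cells if $k\geq9$. We may take $\nu=1$, except in cases (i) and (ii) for $G=C_1$. In those \emph{quadratic} cells,
\[\nu(a)=1+\left(\frac{-3a/p^i}{p}\right)\quad\text{and}\quad j\geq2.\]
All cells for $C_1$ have $j\geq1$.

For $p\leq p_0$, some $F_i(a,b)$ is divisible by $p^{k-O(1)}$. Each $F_i$ is $a$, or is linear in $b$, or is $4a^3+27b^2$. In the last case $v_p(b)$ is bounded once $k$ is large. So $O(1)$ cells with $\nu=1$ and $i+j\geq k-O(1)$ suffice.

Fix $m$ and a cell at each $p\mid m$; there are $O(X^{o(1)})$ choices of cells. Let $n_1=\prod p^i$ and $n_2=\prod p^j$, and now let $\nu$ denote the product of the local functions. The number of pairs is
\begin{equation}\label{eq:cells}
\ll\sum_{0<|a|\leq Y_1,\ n_1\mid a}\nu(a)\left(\frac{Y_2}{n_2}+1\right),
\end{equation}
where $a$ is also subject to $z\leq Z$. For each $a$, this restriction and~\eqref{eq:rad} leave at most $ZX^{o(1)}$ values of $m$. So the terms $+1$ contribute $O(X^{w_1+o(1)}Z)=O(X^{w-\eta+o(1)})$ in total.

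If there are no quadratic cells, the rest of~\eqref{eq:cells} is $O(Y_1Y_2/(n_1n_2))$. Otherwise $G=C_1$. Let $z_*$ be the product of the primes with quadratic cells. The function $a'\mapsto\nu(n_1a')$ is non-negative with period $z_*$ and mean $1$, so we have an additional term
\[\ll Y_2z_*/n_2\ll Y_2/\rad(m).\]
By~\eqref{eq:rad}, these terms sum to $O(X^{w_2+o(1)})$, which is acceptable. Finally, the sum of $1/(n_1n_2)$ over the choices of cells is at most $g(m)$. This completes Case (I).

\subsection{Case (II)}
We show that $O(X^{w-\eta+o(1)})$ reduced pairs have $\|a,b\|\leq X$ and $z>Z$.

\subsubsection*{When $G$ is large}
Let $z_i$ be the product of the primes $p>p_0$ with $p^2\mid F_i(a,b)$. The $z_i$ are pairwise coprime, and $\prod z_i\geq cX^\eta$ for a constant $c>0$. We may assume $cX^\eta>1$. Choose a minimal set $I$ with $z_I=\prod_{i\in I}z_i\geq cX^\eta$, and put $F_I=\prod_{i\in I}F_i$.

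If $\deg F_I=3$ and $z_I>X$, then $F_I(a,b)$ has squarefree part $O(X)$. By Lemma~\ref{lem:cubic}, there are $O(X^{1+o(1)})$ such pairs.

We claim that in all other cases $z_I\ll X^{2-\eta}$. This is clear if $\deg F_I\leq3$, so suppose $\deg F_I\geq4$. Then $j=\#I\geq2$. Minimality gives $z_I/z_i<cX^\eta$ for each $i\in I$, and multiplying these inequalities gives $z_I\ll X^{\eta j/(j-1)}$. The claim follows whenever
\[\eta\leq\frac{2j-2}{2j-1}.\]
This covers the groups with $\eta=\frac23$. It covers those with $\eta=\frac45$, where $j\geq3$, and those with $\eta=\frac67$, where $j\geq4$. Only $G=C_7$ with $j=2$ remains. There $I$ contains a linear factor, for which $z_i\ll X^{1/2}$. So $z_I\ll X^{3/4+1/2}=X^{2-\eta}$.

Since $z_I^2\mid R(a,b)$, Lemma~\ref{lem:lattice} bounds the number of these pairs by
\[X^{o(1)}\sum_{X^\eta\ll y\ll X^{2-\eta}}\left(1+\frac{X^2}{y^2}\right)\ll X^{2-\eta+o(1)}.\]

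\subsubsection*{When $G=C_2\times C_2$}
Let $h=\gcd(a,b)$. The coprime pair $(a/h,b/h)$ has size at most $X^2/h$, and $R(a/h,b/h)$ is divisible by $(z/h)^2>(X^2/h)^2$. So its squarefree part is $O(X^2/h)$. Lemma~\ref{lem:cubic}, summed over $h\leq X^2$, gives $O(X^{2+o(1)})$.

\subsubsection*{When $G=C_2$ or $C_4$}
Here $Z=X^{w_1}$, $|b|\leq Z^2$ and $X^{w-\eta}=Z^2$. Let $b'=4b$ or $16b$ respectively. Put $h=\gcd(a^2,b')$ and $(x,y)=(a^2/h,b'/h)$. Since $z$ is coprime to $h$ and $z^2\mid b'(a^2-b')$, the last factor in
\[xy(x-y)=\left(\frac{az}h\right)^2\frac{b'(a^2-b')}{hz^2}\]
is a non-zero integer of size $O(Z^2/h)$. Also $x,y\ll Z^2/h$. The triple $(h,x,y)$ determines $(\pm a,b)$. Lemma~\ref{lem:cubic}, summed over $h\leq Z^2$, gives $O(Z^{2+o(1)})$.

\subsubsection*{When $G=C_3$}
Here $z>X^2$, so one of $b$ and $a^3-27b$ is divisible by the square of an integer exceeding $X$. There are $O(X^2)$ non-zero integers of size $O(X^3)$ with this property. Summing over $a$ gives $O(X^3)$.

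\subsubsection*{When $G=C_1$}
Here $z>X^3$. If $x^3+ax+b$ is reducible, it is determined by $a$ and an integer root of size $O(X^2)$. This gives $O(X^6)$ pairs.

Otherwise a root generates a cubic field $L$. Modulo any prime $p\geq5$ dividing $z$, the polynomial has a simple root, so $v_p(d_L)\leq1$. Since $-R(a,b)/d_L$ is the square of an integer, it follows that $|d_L|\ll X^{12}/z^2\leq X^6$.

The root has conjugates of size $O(X^2)$ and lies in the lattice of integers of $L$ of trace zero. This lattice has covolume $\asymp|d_L|^{1/2}$. Its non-zero elements generate $L$, so they have length $\gg|d_L|^{1/6}$. There are $O(T)$ cubic fields with $|d_L|\leq T$ by~\cite{DH}. Hence the number of pairs is
\[\ll\sum_{|d_L|\ll X^6}\left(\frac{X^4}{|d_L|^{1/2}}+\frac{X^2}{|d_L|^{1/6}}\right)\ll X^7.\]
This completes the proof of Theorem~\ref{th:defect}.\qed

\section{Sieving in residue classes}
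The next two lemmas supply the curves for our lower bounds.

\begin{lemma}\label{lem:sieve}
Fix $\delta>0$ and let $X$ be large. Let $n_1\leq X^{w_1-3\delta}$ and $n_2\leq YX^{-3\delta}$ be positive integers, with $n_1n_2$ divisible by every prime $p\leq p_0$. For $a_1\in\Z$ and any function $\phi:\Z\to\Z$, put
\[\mathcal C=\{(a,b)\in\cB(X,Y):a\equiv a_1\bmod n_1,\ b\equiv\phi(a)\bmod n_2\}.\]
Suppose that $\mathcal C\subset\Omega_p$ for every $p\mid n_1n_2$. Then $\gg X^{w_1}Y/(n_1n_2)$ pairs in $\mathcal C$ have the following property: for every prime $p\nmid n_1n_2$ we have $p\nmid\gcd(a,b)$, and also $p^2\nmid R(a,b)$ if $p\leq X^\delta$. These pairs are reduced.
\end{lemma}
\begin{proof}
We have $\#\mathcal C\asymp X^{w_1}Y/(n_1n_2)$. Let $p\leq X^\delta$ with $p\nmid n_1n_2$. Each class modulo $p^2$ contains $O(\#\mathcal C/p^4)$ elements of $\mathcal C$. There are $O(p^2)$ classes with $p^2\mid R$, and they include those with $p\mid\gcd(a,b)$. As $p_0$ is large, these primes together remove at most half of $\mathcal C$.

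Each $a$ has $O(1)$ prime factors $p>X^\delta$. If $p\nmid n_1n_2$, such a prime divides $O(X^{-\delta}Y/n_2)$ of the permitted $b$. This removes $o(\#\mathcal C)$ further pairs.
\end{proof}

\begin{lemma}\label{lem:exact}
There is a class $(a_0,b_0)$ modulo an integer $M$, divisible by every prime $p\leq p_0$, such that every integer pair in the class satisfies $E_{a,b}(\Q)_{\mathrm{tors}}\cong G$, lies in $\Omega_p$ for all $p\mid M$, and has $v_p(R(a,b))\ll1$ for all $p\mid M$.
\end{lemma}
\begin{proof}
Let $T$ be the set of rational pairs with $R\neq0$ for which the torsion is larger than $G$. Remove the sections forming $G$ from the $12!$-torsion of the family. What remains is a finite \'etale cover of $\{R\neq0\}$, and by Mazur's theorem $T$ is the image of its rational points. No component has degree one, because some fibre has torsion exactly $G$. So $T$ is thin.

By \cite[Theorem~3.5.3]{Serre}, a thin subset of $\Q^2$ fails to be dense in $\prod_{p\in S}\Q_p^2$ for some finite set $S$ of primes. The complement of the closure of $T$ is open and stable under weighted scaling by $\Q^\times$. It therefore contains a reduced pair $(a_0,b_0)$. Take $M$ to be a high power of the product of the primes in $S$ and the primes up to $p_0$.
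\end{proof}

\section{Szpiro ratio in families with prescribed torsion}
We pass between pairs and curves by Lemma~\ref{lem:compare}. If $X\asymp H^{1/(12n)}$, then $\#\cF_G(H)\asymp X^w$. For $\sigma\geq\beta$ put
\[u=r-\frac{12n}{\sigma}.\]
For such $X$ we have $X^u\asymp H^{1/\beta-1/\sigma}$ and $X^{w-u}\asymp H^{1/\sigma-1/6}$. A reduced pair in $\cB(X,c_0X^{w_2})$ satisfies
\begin{equation}\label{eq:box}
|\Dm|/N^\sigma\asymp(q/X^u)^\sigma.
\end{equation}
In all lower bounds we take $X$ to be a small constant times $H^{1/(12n)}$, so that the curves constructed have height at most $H$.

\subsection{The upper tail}
\begin{proof}[Proof of Theorem~\ref{th:upper}]
We have already proved~\eqref{eq:Pasymp}. After shrinking $\delta$, we may assume $0\leq u\leq\eta-20\delta$.

For the upper bound, first consider pairs with $X/2<\|a,b\|\leq X$, for any $X\geq1$, and put $Q=X^u$. Divide them into $O(\log2X)$ dyadic ranges $\xi/2<|R|/X^r\leq\xi$. Lemma~\ref{lem:strips} gives $|D|\ll\xi X^{12n}$. So $\sigma(E_{a,b})\geq\sigma$ implies
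\[q\gg|R||D|^{-1/\sigma}\gg\xi^{5/6}Q.\]
Thus $q\geq Q_\xi=\max\{1,c\xi^{5/6}Q\}$, where $c>0$ is small enough that $Q_\xi\leq Q$. The error terms from Theorem~\ref{th:defect} sum to $O(X^w/Q)$ over all $\xi$. This is $O(X^wP(Q))$ by~\eqref{eq:regular}, so we omit them below.

If $\xi\leq X^{-\delta}$, Theorem~\ref{th:defect} and~\eqref{eq:rankin} bound the number of pairs by
\[\ll\xi X^{w+\delta/12}/Q_\xi\ll\xi^{1/12}X^wP(Q).\]
Now let $\xi>X^{-\delta}$, and define typical integers with respect to $Q_\xi$. By Theorem~\ref{th:defect} and Lemma~\ref{lem:typical}, the pairs whose defect is not typical contribute $O(\xi X^wP(Q_\xi))$.

Suppose that a typical $m$ occurs as a defect. Then $\PP(\kappa_p=0)>0$ for all $p\nmid m$, and the product of these probabilities is $\gg1$ by~\eqref{eq:dens}. So the conditions $(a,b)\in\Omega_p$ and $\kappa_p=v_p(m)$, for $p\mid m$, define a set of classes of density $O(\rho(m))$. Their modulus is
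\[m\rad(m)^6\leq QX^{7\delta}\leq X^{w_1-13\delta},\]
which is $O(\min\{Y_1,Y_2\})$ in~\eqref{eq:strip}. Hence $O(\xi X^w\rho(m))$ pairs have $q=m$. In total, this value of $\xi$ contributes
\[\ll\xi X^wP(Q_\xi)\ll\xi^{1/6}X^wP(Q).\]

Summing over $\xi$ gives $O(X^wP(X^u))$. Since $w-u\geq1$, we may use~\eqref{eq:regular} to sum this over dyadic $X\ll H^{1/(12n)}$. The upper bound follows.

For the lower bound put $Q=KX^u$. By~\eqref{eq:box}, we can choose the constant $K\geq1$ so that $q\geq Q$ implies $\sigma(E_{a,b})\geq\sigma$ for reduced pairs in $\cB(X,c_0X^{w_2})$. For each typical $m\geq Q$, impose $(a,b)\in\Omega_p$ and $\kappa_p=v_p(m)$ at all $p\mid m$ and all $p\leq p_0$. This defines a set of classes of density $\gg\rho(m)$, to a modulus $O(X^{w_1-13\delta})$ composed of these primes.

Applying Lemma~\ref{lem:sieve} to each class gives $\gg X^w\rho(m)$ reduced pairs with $\prod_{p\leq X^\delta}p^{\kappa_p}=m$. Different $m$ give different pairs. By Lemma~\ref{lem:typical} and~\eqref{eq:regular}, the total is $\gg X^wP(X^u)$.

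It remains to remove the curves with torsion $G'\supsetneq G$. Table~\ref{ta:data} shows that $\beta_{G'}\geq\sigma_G$. By~\eqref{eq:HS}, there are $O(X^{w-\eta})=o(X^{w-u})$ such curves, which is negligible.
\end{proof}

\subsection{The lower tail}
\begin{lemma}\label{lem:lowtail}
Fix $e'\geq e$ with $e'>\beta$. Let $0<\sigma\leq\beta$, and suppose that $t=r(\beta-\sigma)/(e'-\sigma)\leq w_2$. Then, uniformly in $\sigma$,
\[\cN^-_G(H,\sigma)\ll H^{-\frac{\beta-\sigma}{\beta(e'-\sigma)}}\,\#\cF_G(H).\]
\end{lemma}
\begin{proof}
Let $X/2<\|a,b\|\leq X$ and $|R|=\xi X^r$. If $\sigma(E_{a,b})\leq\sigma$, then $|D|\ll|R|^\sigma$. Lemma~\ref{lem:strips} gives $\xi^{e'}X^{12n}\ll\xi^\sigma X^{r\sigma}$, that is, $\xi\ll X^{-t}$. The same lemma bounds the number of pairs by $O(X^{w-t}+X^{w_1})=O(X^{w-t})$. Now sum over dyadic $X\ll H^{1/(12n)}$.
\end{proof}

We use the following case of Chan's theorem on radicals. Her condition on the shape of the box is automatic here, as she notes after her statement.

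\begin{lemma}[Chan {\cite[Theorem~1.2]{Chan}}]\label{lem:chan}
Let $F\in\Z[x,y]$ be irreducible over $\Q$, of total degree $d\in\{1,2,3\}$, and suppose that $x^d$ or $y^d$ occurs in $F$. Fix $\lambda>1$. As $B_1,B_2\to\infty$ with $\log B_1\asymp\log B_2$, only $o(B_1B_2)$ integer pairs with $|x|\leq B_1$ and $|y|\leq B_2$ satisfy $|F(x,y)|\geq\rad(F(x,y))^\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take a reduced pair, and let $X,\xi,i$ be as in Lemma~\ref{lem:strips}. If $e_i\leq\beta$, then $|D|\gg|R|^\beta\geq|R|^\alpha$. If $e_i>\beta$, then $d_i=w_2$, and $|F_i(a,b)|\geq1$ gives $\xi\gg X^{-w_2}$. So by~\eqref{eq:numerics},
\[|D|/|R|^\alpha\gg\xi^{e-\alpha}X^{12n-r\alpha}\gg1.\]
Since $N\ll|R|$, the first assertion follows.

The second is vacuous for $C_1$ and $C_2\times C_2$. For the other groups $e>\beta$. Put $t=r(\beta-\sigma)/(e-\sigma)$, so that $t\leq w_2$ is equivalent to $\sigma\geq\alpha$. The upper bound is Lemma~\ref{lem:lowtail} with $e'=e$.

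For the lower bound, shrink $\delta$ so that $t\leq w_2-4\delta$. Put $\xi=c_1X^{-t}$ and $Y=\xi X^{w_2}$, with $c_1\leq c_0$ a small constant. Apply Lemma~\ref{lem:sieve} to the class in Lemma~\ref{lem:exact}. We obtain $\gg X^{w_1}Y$ reduced pairs in $\cB(X,Y)$ with torsion $G$.

Suppose that a prime $p>X^\delta$ divides the defect of such a pair. Then $p^2\mid F_i(a,b)$ for some $i$. Since $d_i\leq4$, this gives $\rad(F_i(a,b))\leq|F_i(a,b)|^{1-\delta/5}$ for large $X$. By Lemma~\ref{lem:chan}, this happens for $o(X^{w_1}Y)$ pairs. The others have $q\ll1$, so $N\asymp\xi X^r$ and $|\Dm|\asymp\xi^eX^{12n}$. Hence
\[|\Dm|/N^\sigma\ll c_1^{e-\sigma}\leq c_1^{e-\beta}.\]
For $c_1$ small enough, we obtain $\gg X^{w-t}$ curves with $\sigma(E)\leq\sigma$.
\end{proof}

\subsection{The full range of the upper tail}
We first note that
\begin{equation}\label{eq:twist}
E^{(d)}(\Q)_{\mathrm{tors}}\cong E(\Q)[2]\quad\text{for all but at most $92$ squarefree $d$,}
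\end{equation}
where $E^{(d)}$ is the quadratic twist. Indeed, $E(\overline\Q)$ has $92$ points of order $3$, $4$, $5$ or $7$, and each becomes rational on at most one twist. Mazur's theorem does the rest.

\begin{proof}[Proof of Theorem~\ref{th:whole}(1)]
We begin by constructing, for any fixed $K\geq1$, $\gg H^{1/\sigma-1/6}$ curves in $\cF_G(H)$ with $|\Dm|\geq KN^\sigma$. By~\eqref{eq:box}, it suffices to find $\gg X^{w-u}$ reduced pairs in $\cB(X,c_0X^{w_2})$, in the class of Lemma~\ref{lem:exact}, for which $q/X^u$ exceeds a given constant. Fix distinct primes $\ell_1,\ell_2\nmid M$.

Suppose $G\neq C_1,C_2,C_3$, so that $ab\mid R$. Since $\sigma<6$, we can write $u=u_1+u_2$ with $0\leq u_i<w_i$. Choose $k_i$ so that $\ell_i^{k_i}/X^{u_i}$ is large but bounded. Then apply Lemma~\ref{lem:sieve} with the further conditions
\[\ell_1^{k_1}\mid a,\qquad\ell_2^{k_2}\mid b,\qquad a\equiv1\bmod\ell_2,\qquad b\equiv1\bmod\ell_1.\]

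Suppose $G=C_1,C_2,C_3$ and $u<w_2$, that is, $\sigma<2,3,4$ respectively. Choose $k$ so that $\ell_1^k/X^u$ is large but bounded. Impose $a\equiv-3\bmod\ell_1$, and require $b$ to be a chosen root of $R(a,\cdot)$ modulo $\ell_1^k$. We take the root $0$ for $C_2$ and $C_3$, and the Hensel lift of $2$ for $C_1$. Again Lemma~\ref{lem:sieve} applies. Both constructions are uniform for $\beta\leq\sigma\leq\beta+\frac13$.

For $G=C_3$ and $\sigma\geq4$, use instead the family
\[y^2+(a+3b)xy+b^3y=x^3,\qquad D=ab^9(a^2+9ab+27b^2),\]
with $w_1=w_2=n=1$ and $r=4$. Its fibre at $(-3,1)$ is $y^2+y=x^3$, which has torsion $C_3$. Lemmas~\ref{lem:compare}, \ref{lem:sieve} and~\ref{lem:exact} hold for this family with the same proofs, so the first construction applies.

For $G=C_1$ and $\sigma\geq2$, take the curves just constructed for $C_3$. For $G=C_2$ and $\sigma\geq3$, take those for $C_4$. By~\eqref{eq:twist}, each has a twist with torsion $G$ by some $d\ll1$. Twisting changes the height, discriminant and conductor by bounded factors, so it suffices to take $K$ large.

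Finally let $3<\sigma<\sigma_G^*$, so that $G\in\{C_1,C_2,C_3\}$ and $\sigma_G^*=6-6/w_2$. Take $a=0$ and $b=b_1b_2^{w_2-1}$, with large coprime squarefree $b_i\in(B_i,2B_i]$. The curve has torsion $G$, by the description in the next proof, and
\[H(E)\asymp|\Dm|\asymp b^{12/w_2},\qquad N\asymp(b_1b_2)^2.\]
Since $6/w_2<\sigma<6-6/w_2$, we can choose $B_1,B_2$ of the order of positive powers of $H$ so that $H\ll H(E)\leq H$ and $(B_1B_2)^2$ is a small constant times $H^{1/\sigma}$. This gives $\gg H^{1/(2\sigma)}$ curves with $\sigma(E)\geq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:whole}(2)]
A curve counted by $\cN^+_G(H,\sigma)$ has $N\ll H(E)^{1/\sigma}$. If $j\neq0,1728$, its term in~\eqref{eq:HM} is $\gg H^{1/6-\lambda/\sigma}$. So there are at most $H^{1/\sigma-1/6+o(1)}$ such curves.

The remaining curves are $y^2=x^3+B$ with $B$ free of sixth powers, and $y^2=x^3+Ax$ with $A$ free of fourth powers. Their conductors are $\asymp\rad(B)^2$ and $\asymp\rad(A)^2$. By~\eqref{eq:rad}, they contribute at most $H^{1/(2\sigma)+o(1)}$. This suffices if $\sigma\leq3$ or $\sigma<\sigma_G^*$.

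The torsion of these curves is classical. For the first it embeds in $C_6$. There is a point of order $2$ exactly when $B$ is a cube, and one of order $3$ exactly when $B$ is a square or $-432$. The second has torsion $C_2$ unless $-A$ is a square or $A=4$. At a bad prime $p\geq5$, the ratio $v_p(\Dm)/v_p(N)$ is $v_p(B)$ or $\frac32v_p(A)$. Hence $|\Dm|\ll N^{\sigma_G^*}$, and these curves contribute $O(1)$ if $\sigma>\sigma_G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:whole}(3)]
Suppose that there are solutions with $z$ arbitrarily large and $\rad(xyz)\leq z^{1/3}$. For positive squarefree $d$, the pair $(dx,dz)$ is reduced, and its curve satisfies
\[H(E)\ll(dz)^6,\qquad|\Dm|\gg d^6z^4,\qquad N\ll d^2z^{1/3}.\]
Define $T$ by $T^{2\sigma-6}=z^{4-\sigma/3}$. Then $\sigma(E)\geq\sigma$ for all such $d$ up to a small constant times $T$. By~\eqref{eq:twist}, all but $O(1)$ of these curves have torsion $C_2\times C_2$. The assumed formula gives $T\ll(Tz)^{6/\sigma-1+o(1)}$, that is, $T^{2\sigma-6}\leq z^{6-\sigma+o(1)}$. This forces $\sigma\leq3$, a contradiction.
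\end{proof}

\subsection{Combining the tails}
\begin{proof}[Proof of Theorem~\ref{th:main}]
The numerator of $\mathcal E_G(H,\epsilon)$ is $\cN_G^+(H,\beta+\epsilon)+\cN_G^-(H,\beta-\epsilon)$. Put
\[\theta^+(\epsilon)=\frac1\beta-\frac1{\beta+\epsilon}=\frac{\epsilon}{\beta(\beta+\epsilon)}\geq\theta_G(\epsilon).\]
We may assume $\delta<1$. Apply Theorem~\ref{th:upper} at $\sigma=\beta+(1-\delta/2)\epsilon$, which is bounded away from $\sigma_G$. We have $\theta^+((1-\delta/2)\epsilon)\geq(1-\delta/2)\theta^+(\epsilon)$ and $P(Q)\ll Q^{-1+\delta/2}$. So the upper tail contributes $O(H^{-(1-\delta)\theta_G(\epsilon)})$.

For the lower tail, apply Lemma~\ref{lem:lowtail} with $e'=\max\{e,2\beta\}$ and $\sigma=\beta-\epsilon$. This is allowed because $\beta+\epsilon\leq\sigma_G$ gives $t\leq r\epsilon/(\beta+\epsilon)\leq\eta\leq w_2$. The contribution is $O(H^{-\theta_G(\epsilon)})$.

If $e\leq2\beta$, then $\theta_G=\theta^+$, and the lower bound follows from the two uniform constructions in the proof of Theorem~\ref{th:whole}(1). Otherwise $G=C_{10}$ or $C_{12}$. Then $\beta-\alpha>\frac13$, and the lower bound follows from Theorem~\ref{th:lower}.
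\end{proof}

\begin{table}[ht]
\caption{Data for the fifteen families. For large $G$, the fourth column lists the multiplicities $e_i$ in $D$ of the linear; quadratic; cubic factors.}\label{ta:data}
\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{ccccccccc}
\hline
$G$&$(w_1,w_2)$&$n$&multiplicities&$s_G$&$\eta$&$\alpha_G$&$\beta_G$&$\sigma_G$\\
\hline\hline
$C_1$&$(4,6)$&1&&2&3&1&1&4/3\\
$C_2$&$(2,4)$&1&&4&2&1&3/2&2\\
$C_3$&$(1,3)$&1&&2&1&1&2&12/5\\
$C_4$&$(1,2)$&1&&4&1&4/3&12/5&3\\
$C_2\times C_2$&$(2,2)$&1&&6&2&2&2&3\\
\hline
$C_5$&$(1,1)$&1&5,5; 1; --&3&4/5&7/3&3&15/4\\
$C_6$&$(1,1)$&1&6,3,2,1; --; --&4&6/7&2&3&42/11\\
$C_7$&$(1,1)$&2&7,7,7; --; 1&4&3/4&17/5&4&32/7\\
$C_8$&$(1,1)$&2&8,8,4,2; 1; --&5&4/5&16/5&4&60/13\\
$C_9$&$(1,1)$&3&9,9,9; 3; 1&5&2/3&27/7&9/2&54/11\\
$C_{10}$&$(1,1)$&3&10,10,5,5; 2,1; --&6&2/3&26/7&9/2&54/11\\
$C_{12}$&$(1,1)$&4&12,12,6,2; 4,3,1; --&7&2/3&4&24/5&36/7\\
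$C_2\times C_4$&$(1,1)$&1&4,4,2,2; --; --&4&6/7&8/3&3&42/11\\
$C_2\times C_6$&$(1,1)$&2&6,6,6,2,2,2; --; --&6&6/7&18/5&4&14/3\\
$C_2\times C_8$&$(1,1)$&4&8,8,8,8; 4,2,2; --&7&2/3&40/9&24/5&36/7\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{BS} A. Barquero-Sanchez, Counting elliptic curves over $\Q$ with prescribed torsion by discriminant and conductor, arXiv:2612.47143.
\bibitem{Barrios} A. J. Barrios, Lower bounds for the modified Szpiro ratio, arXiv:2104.10817.
\bibitem{dB} N. G. de Bruijn, On the number of integers $\leq x$ whose prime factors divide $n$, \emph{Illinois J. Math.} 6 (1962), 137--141.
\bibitem{Chan} S. Chan, Almost all elliptic curves with prescribed torsion have Szpiro ratio close to the expected value, arXiv:2407.13850.
\bibitem{DH} H. Davenport and H. Heilbronn, On the density of discriminants of cubic fields. II, \emph{Proc. Roy. Soc. London Ser. A} 322 (1971), 405--420.
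\bibitem{FNT} \'E. Fouvry, M. Nair and G. Tenenbaum, L'ensemble exceptionnel dans la conjecture de Szpiro, \emph{Bull. Soc. Math. France} 120 (1992), 485--506.
\bibitem{Greaves} G. Greaves, Power-free values of binary forms, \emph{Quart. J. Math. Oxford} 43 (1992), 45--65.
\bibitem{HS} R. Harron and A. Snowden, Counting elliptic curves with prescribed torsion, \emph{J. Reine Angew. Math.} 729 (2017), 151--170.
\bibitem{HB} D. R. Heath-Brown, The density of rational points on cubic surfaces, \emph{Acta Arith.} 79 (1997), 17--30.
\bibitem{Kane} D. M. Kane, On the number of ABC solutions with restricted radical sizes, \emph{J. Number Theory} 154 (2015); arXiv:1104.2635.
\bibitem{Mazur} B. Mazur, Modular curves and the Eisenstein ideal, \emph{Publ. Math. IH\'ES} 47 (1977), 33--186.
\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
\bibitem{SSW} A. N. Shankar, A. Shankar and X. Wang, Large families of elliptic curves ordered by conductor, \emph{Compos. Math.} 157 (2021); arXiv:1904.13063.
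\bibitem{Wong} S. Wong, On the density of elliptic curves, \emph{Compos. Math.} 127 (2001), 23--54.
\bibitem{Xiao} S. Y. Xiao, Elliptic curves with a rational $2$-torsion point ordered by conductor and the boundedness of average rank, arXiv:2303.16476.
\end{thebibliography}
\end{document}
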